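\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pd}{\partial}

\title{Killing--Yano forms and spinors for three-charge AdS black holes in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rotating black hole of five-dimensional gauged $STU$ supergravity with three independent charges and two independent angular momenta. Its six-dimensional Kaluza--Klein lift is shown to admit a self-dual and an anti-self-dual conformal Killing--Yano 3-form, with torsion given by the closed 3-form field strength. A Weyl rescaling and a shift of the torsion turn a combination of them into a Killing--Yano 3-form. We use the same geometry to separate five-dimensional Dirac equations with Pauli terms, a scalar-dependent mass, and arbitrary charges under all three gauge fields.
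\end{abstract}

\section{Introduction}

The Wu solution \cite{Wu} of 5-dimensional gauged $STU$ supergravity describes asymptotically anti-de Sitter (AdS) black holes with independent mass, two angular momenta and three electric charges. When the gauge coupling $g$ vanishes, it reduces to the Cveti\v{c}--Youm solution \cite{CY}. Although the metric is complicated, its massless Klein--Gordon equation separates \cite{BC}, and in string frame it has a Killing--St\"ackel (KS) tensor \cite{Chow}.

Separating a spinor equation calls for an antisymmetric Killing tensor. In supergravity, the relevant objects are Killing--Yano forms with torsion (KYT forms) and their conformal versions (CKYT forms) \cite{KKY,HKWY,KWK}. For three equal charges, a KYT 3-form is known and a modified Dirac equation has been separated \cite{WuDirac,KKY}. Chow \cite{Chow} found KYT 3-forms in two larger families: for two equal charges and any $g$, and for arbitrary charges and $g=0$, the latter after lifting to 6 dimensions. He left open whether such forms exist for the general Wu solution.

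The closest recent work is that of Zhou \cite{Zhou}, who separated the coupled metric, vector and scalar perturbations of the Wu solution. He writes the background in terms of a radial and an angular matrix, and builds first-order symmetry operators from four closed 2-forms. Those perturbations are bosonic and neutral. To our knowledge, neither a CKYT form nor a separable spinor equation has been given for three unequal charges with $g\neq0$.

In this paper, we find both. The 6-dimensional string frame lift of the Wu solution has a self-dual and an anti-self-dual CKYT 3-form for each of the torsions $\pm H_6$, where $H_6$ is the closed 3-form field strength. They exist for all values of the parameters, and are given for generic values by \eqref{Y}. They yield the KS tensor of \cite{Chow} when squared, and the 2-forms of \cite{Zhou} when contracted with the Kaluza--Klein vector. For generic parameters, no combination of them is KYT in string frame, but we give another conformal frame and torsion for which one is. We then reduce four 5-dimensional Dirac equations \eqref{Dirac}, each with three arbitrary charges, to explicit ordinary differential equations. Their separability persists at $g=0$.

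Section 2 describes the solution and constructs an orthonormal frame for its lift. The Killing tensors are derived in Section 3, and the Dirac equations are separated in Section 4. Section 5 lists open questions. Two algebraic facts about the parameters are proved in the Appendix.

\section{Gauged supergravity}

The bosonic fields are the metric, three gauge fields with $F_I=\df A_I$, and scalars obeying $X_1X_2X_3=1$. In Einstein frame,
\begin{equation}
\mathcal L=R\star1-\frac12\sum_I X_I^{-2}(\star\df X_I\wedge\df X_I+\star F_I\wedge F_I)+4g^2\sum_IX_I^{-1}\star1+F_1\wedge F_2\wedge A_3 .
\end{equation}
We put $H=X_3^{-2}\star F_3$, with the sign of $\star$ such that the $A_3$ equation is $\df H=-F_1\wedge F_2$. We use units with $g=1$, except when taking $g\to0$.

\subsection{5-dimensional solution}

The parameters are $m$, $a$, $b$ and $\delta_I$, with $a^2,b^2<1$. Let $(a_0,a_1,a_2)=(1,a,b)$, collect the Killing coordinates into $\phi=(t,\phi_1,\phi_2)$, and define
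\begin{align}
s_I&=\sinh\delta_I, & c_{Ii}&=\sqrt{1+a_i^2s_I^2}, & \beta_I&=2ms_I^2,\nonumber\\
x&=a^2\cos^2\theta+b^2\sin^2\theta, & \rho^2&=r^2+x, & h_I&=\rho^2+\beta_I,\nonumber\\
\varpi_i&=\prod_{j\neq i}(a_i^2-a_j^2), & \nu_I&=\prod_{J\neq I}(\beta_I-\beta_J), & Q&=\mathrm{diag}(x-a_i^2).
\end{align}
For now, $m\neq0$, $a^2\neq b^2$, and the $s_I^2$ are distinct and non-zero. On $\mathbb R^3$ we use the Lorentzian product $v\cdot w=\sum_iv_iw_i/\varpi_i$. Three constant vectors $\kappa_I$ have components
\begin{equation}
\kappa_{Ii}=2m\,(a_is_Ic_{Ii}c_{Jj}c_{Jk}c_{Kj}c_{Kk}-a_ja_ks_Js_Kc_{Ji}c_{Ki}c_{Ij}c_{Ik}),
\label{kappa}
\end{equation}
where $\{I,J,K\}=\{1,2,3\}$ and $\{i,j,k\}=\{0,1,2\}$. For any vector $v$, write $Q_v$ for the 1-form $v\cdot Q\,\df\phi$. Equations (7) and (10) of \cite{Wu} then read
\begin{gather}
\df s_{\rm E}^2=(h_1h_2h_3)^{1/3}\bigg[\frac{r^2\df r^2}{\Delta_r}+\frac{\df\theta^2}{1-x}+\frac1{\rho^2}\bigg(\df\phi\cdot Q(\rho^2-Q)\df\phi+\sum_I\frac{\beta_I(Q_{\kappa_I})^2}{\nu_Ih_I}\bigg)\bigg],\nonumber\\
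A_I=-Q_{\kappa_I}/h_I,\qquad X_I=(h_1h_2h_3)^{1/3}/h_I .
\label{Wusol}
\end{gather}
The function $\Delta_r$ is fixed there by the condition $\sqrt{-g_{\rm E}}=(h_1h_2h_3)^{1/3}r\sin\theta\cos\theta/\varpi_0$. We shall often use the sign changes
\begin{equation}
\delta_I\to\epsilon_I\delta_I,\qquad\epsilon_I=\pm1,\qquad\epsilon_1\epsilon_2\epsilon_3=1,
\label{flip}
\end{equation}
which multiply $\kappa_I$ and $A_I$ by $\epsilon_I$ and preserve the metric and scalars.

The Appendix shows that
\begin{equation}
\kappa_I\cdot\kappa_J=\nu_I\delta_{IJ}.
\label{orth}
\end{equation}
Hence $M\kappa_I=h_I\kappa_I$ defines a self-adjoint operator $M$. The operator $P=M-Q$ depends only on $r$, and we write $P_v=v\cdot P\,\df\phi$. Since $\df\phi\cdot Q^2\df\phi=\sum_I(Q_{\kappa_I})^2/\nu_I$, the Killing part of the square bracket in \eqref{Wusol} is given by $Q-QM^{-1}Q=(P^{-1}+Q^{-1})^{-1}$. The condition on $\sqrt{-g_{\rm E}}$ becomes $\Delta_r=\det P$. With $u=r^2+\beta_3$,
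\begin{gather}
\df s_{\rm E}^2=(\det M)^{1/3}\bigg(\frac{\df u^2}{4\det P}+\frac{\df x^2}{4\det Q}+\df\phi\cdot(P^{-1}+Q^{-1})^{-1}\df\phi\bigg),\nonumber\\
F_I=h_I^{-2}(\df u\wedge Q_{\kappa_I}-\df x\wedge P_{\kappa_I}).
\label{matrix}
\end{gather}
Up to a choice of bases, $P$ and $Q$ are the two matrices of \cite{Zhou}.

Write $h=h_3=u+x$, and define the constant vectors
\begin{equation}
\ell=\frac{\kappa_1-\kappa_2}{\beta_1-\beta_2},\qquad n=\sum_I\frac{\kappa_I}{\nu_I},\qquad\bar n=n-\frac{2\kappa_3}{\nu_3}.
\end{equation}
By \eqref{orth}, $\ell\cdot\ell=1$, and $n$ and $\bar n$ are null vectors that span the plane $W=\ell^\perp$. Also,
\begin{gather}
\ell\cdot\kappa_I=\beta_I-\beta_3,\qquad M\ell=h_1\ell+\kappa_2,\qquad(M-h)n=(M-h)\bar n=\ell,\label{id1}\\
\kappa_1-\beta_1\ell=\kappa_2-\beta_2\ell=\kappa_3-\beta_3\ell-\nu_3n.\label{id2}
\end{gather}

To dualize $F_3$, use $(P^{-1}+Q^{-1})Q\kappa_3=hP^{-1}\kappa_3$ and $\det P\,\varepsilon(P^{-1}\kappa_3,v,w)=\varepsilon(\kappa_3,Pv,Pw)$, and the same with $P\leftrightarrow Q$. Here $\varepsilon$ is the volume form of the dot product, for which $\iota_{\kappa_3}\varepsilon=\pm\ell^\flat\wedge\kappa_2^\flat$. This gives
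\begin{equation}
H=\frac{\df u\wedge Q_\ell\wedge Q_{\kappa_2}+\df x\wedge P_\ell\wedge P_{\kappa_2}}{h_1h_2}.
\label{H}
\end{equation}
The overall sign is the one for which $\df H=-F_1\wedge F_2$, as follows from $\pd_u(P_{\kappa_I}/h_I)=Q_{\kappa_I}/h_I^2$ and $\pd_x(Q_{\kappa_I}/h_I)=P_{\kappa_I}/h_I^2$.

\subsection{6-dimensional lift}

We apply the string frame ansatz that was used in \cite{Chow} for $g=0$,
\begin{equation}
\df s_6^2=X_3^{-1}\df s_{\rm E}^2+\frac{X_1}{X_2}(\df z+A_2)^2,\qquad H_6=H+F_1\wedge(\df z+A_2).
\label{lift}
\end{equation}
For $g\neq0$ this is an auxiliary geometry, since a circle reduction does not generate the scalar potential. It still has $\df H_6=0$. Define
\begin{equation}
\zeta_P=(Q_\ell-\df z)/h_1,\qquad\zeta_Q=\ell\cdot\df\phi-\zeta_P=(\df z-\kappa_2\cdot\df\phi+P_\ell)/h_1 .
\end{equation}
Differentiating these, and substituting $\kappa_2=\kappa_1-(h_1-h_2)\ell$ in $H_6$, we obtain
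\begin{equation}
\df\zeta_Q=-\df\zeta_P=\frac{\df u\wedge\zeta_P-\df x\wedge\zeta_Q}{h_1},\qquad
H_6=\frac{\df u\wedge\zeta_P\wedge Q_{\kappa_1}+\df x\wedge\zeta_Q\wedge P_{\kappa_1}}{h_1}.
\label{H6}
\end{equation}

From \eqref{matrix} and \eqref{id1}, a covector along the Killing directions has norm
\begin{align}
h\,|p\cdot\df\phi+q\,\df z|^2&=p\cdot Q^{-1}p+(p+q\kappa_2)\cdot P^{-1}(p+q\kappa_2)+(h_1+h_3-h_2)q^2\nonumber\\
&=(p+qQ\ell)\cdot Q^{-1}(p+qQ\ell)+(p+q\kappa_2-qP\ell)\cdot P^{-1}(p+q\kappa_2-qP\ell).
\label{inverse}
\end{align}
Accordingly, we associate to a vector $v$ the vector fields
\begin{equation}
U[v]=\sum_iv_i\pd_{\phi_i}+v\cdot(\kappa_2-P\ell)\,\pd_z,\qquad V[v]=\sum_iv_i\pd_{\phi_i}+v\cdot Q\ell\,\pd_z .
\end{equation}
Their difference is $V[v]-U[v]=h_1(v\cdot\ell)\pd_z$, so they agree on $W$.

The key property of $W$ is that, by \eqref{id1}, the quadratic forms $P$ and $Q$ restricted to it add up to $h$ times the dot product. A basis that diagonalizes one therefore diagonalizes the other. The determinant of $Q$ on $W$ is proportional to $(n\cdot Q\bar n)^2-N\bar N$, where $N=n\cdot Qn$ and $\bar N=\bar n\cdot Q\bar n$ are constants, related by \eqref{flip}. We call the parameters \emph{generic} if, in addition to the conditions above, $N\neq0$ for all four choices of signs. The Appendix shows that this is an open dense set, on which $N,\bar N<0$. The determinant then has distinct real roots $x=\lambda_5,\lambda_6$, and we put $L=\lambda_6-\lambda_5$.

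There is thus a constant basis $w_5,w_6$ of the complexification of $W$, with one vector real and one imaginary, such that for $k,l\in\{5,6\}$
\begin{gather}
w_k\cdot w_l=\delta_{kl},\qquad w_k\cdot Pw_l=r_k^2\delta_{kl},\qquad w_k\cdot Qw_l=y_k^2\delta_{kl},\nonumber\\
r_k^2=u+\lambda_k,\qquad y_k^2=x-\lambda_k .
\end{gather}
We choose its signs so that $n\propto\im w_5+w_6$. With the constants $\mu_k=w_k\cdot Q\ell$ and $\mu_k'=w_k\cdot P\ell$, define
\begin{equation}
v_P=\ell-\sum_k\frac{\mu'_kw_k}{r_k^2},\qquad v_Q=\ell-\sum_k\frac{\mu_kw_k}{y_k^2},\qquad R=\frac{\det P}{r_5^2r_6^2},\qquad S=\frac{\det Q}{y_5^2y_6^2}.
\end{equation}
Then $Pv_P=R\ell$ and $Qv_Q=S\ell$, so $(v_P,w_5,w_6)$ diagonalizes the form $P$ and $(v_Q,w_5,w_6)$ diagonalizes the form $Q$. By \eqref{inverse} and $r_k^2+y_k^2=h$, an orthonormal frame is
\begin{equation}
e_1=\dot u\,\pd_u,\qquad e_2=\frac{U[v_P]}{\sqrt{hR}},\qquad e_3=\dot x\,\pd_x,\qquad e_4=\frac{V[v_Q]}{\sqrt{hS}},\qquad e_k=\frac{U[w_k]}{r_ky_k},
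\label{frame}
\end{equation}
where we abbreviate $\dot u=2r_5r_6\sqrt{R/h}$ and $\dot x=2y_5y_6\sqrt{S/h}$. The dual vielbeins are
\begin{gather}
e^1=\df u/\dot u,\qquad e^2=\sqrt{hR}\,\zeta_P,\qquad e^3=\df x/\dot x,\qquad e^4=\sqrt{hS}\,\zeta_Q,\nonumber\\
e^k=r_ky_k\big(w_k\cdot\df\phi+\mu'_k\zeta_P/r_k^2+\mu_k\zeta_Q/y_k^2\big).
\label{coframe}
\end{gather}
The frame is complex, with $\df s_6^2=\sum_a(e^a)^2$. It exists locally on a dense set, which suffices for proving tensor identities. We write $e^{ab\ldots}=e^a\wedge e^b\wedge\ldots$, so that $\df u\wedge\zeta_P=2r_5r_6e^{12}/h$ and $\df x\wedge\zeta_Q=2y_5y_6e^{34}/h$.

\section{Killing tensors}

\subsection{6-dimensional Killing tensors}

For a 3-form $T$, let $\nabla^T_av^b=\nabla_av^b+\frac12T^b{}_{ac}v^c$. A 3-form $Y$ is CKYT if there are a 4-form $\Phi$ and a 2-form $\Psi$ such that, for all vectors $\xi$,
\begin{equation}
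\nabla^T_\xi Y=\iota_\xi\Phi+\xi^\flat\wedge\Psi .
\label{CKYT}
\end{equation}
It is KYT if $\Psi=0$. Our first result is that, for every constant $w\in W$,
\begin{equation}
Y[w]=\tfrac12h\,(\df u\wedge\zeta_P\wedge Q_w-\df x\wedge\zeta_Q\wedge P_w)
\label{Y}
\end{equation}
is a CKYT 3-form of \eqref{lift} with torsion $T=-H_6$. Reversing $\delta_1$ and $\delta_3$ preserves $\df s_6^2$ and reverses $H_6$, and so gives a second 2-dimensional family, with $T=H_6$.

To prove this, put
\begin{equation}
\alpha=y_5r_6,\qquad\tilde\alpha=r_5y_6,\qquad\eta=\frac{y_5y_6}{r_5r_6},\qquad\chi_k=\frac{\mu_k}{y_k^2}-\frac{\mu'_k}{r_k^2},\qquad\beta=h_1-h .
\end{equation}
Since $\df\phi=v_P\zeta_P+v_Q\zeta_Q+\sum_kw_ke^k/(r_ky_k)$, the forms $Y_k=Y[w_k]$ are
\begin{equation}
Y_5=(\alpha e^{12}-\tilde\alpha e^{34})\wedge e^5,\qquad Y_6=(\tilde\alpha e^{12}-\alpha e^{34})\wedge e^6 .
\label{Y56}
\end{equation}
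They are exchanged by $5\leftrightarrow6$, so it is enough to treat $Y_5$. It also follows from \eqref{Y56} that the real forms $Y[n]$ and $Y[\bar n]$ are eigenforms of the Hodge star, with opposite eigenvalues.

Write $\df e^a=\frac12c_{abc}e^{bc}$ and $\nabla^Te^a=-\omega_{ab}\otimes e^b$, so that
\begin{equation}
\omega_{ab}=\tfrac12(c_{abc}-c_{bac}-c_{cab}+H_{abc})e^c,
\end{equation}
where $H_{abc}$ are the components of $H_6$. Using \eqref{H6}, \eqref{coframe} and $\kappa_1=\beta\ell+\sum_k(\mu_k+\mu_k')w_k$, we find
\begin{gather}
c_{131}=c_{232}=\frac{\dot x}{2h},\qquad c_{k1k}=\frac{\dot u}{2r_k^2},\qquad c_{412}=\frac{\dot x}{\eta h_1},\qquad H_{412}=\frac{\beta\dot x}{\eta hh_1},\nonumber\\
c_{k12}=\frac{2r_5r_6}{hr_ky_k}\bigg(\frac{r_k^2\mu_k-y_k^2\mu'_k}{h_1}-\frac{y_k^2\mu'_k}{r_k^2}\bigg),\qquad
H_{k12}=\frac{2r_5r_6}{hr_ky_k}\,\frac{\beta\mu_k+y_k^2(\mu_k+\mu'_k)}{h_1}.
\label{c}
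\end{gather}
There is also $c_{212}$, which we shall not need. All other non-zero components follow from antisymmetry and the exchange $(1,2,\dot u,r_k,\mu'_k)\leftrightarrow(3,4,\dot x,y_k,\mu_k)$. The function $h_1$ cancels from each sum $c_{abc}+H_{abc}$ in \eqref{c}, leaving
\begin{align}
\omega_{13}&=\frac{\dot xe^1-\dot ue^3}{2h}, & \omega_{24}&=\frac{\eta^{-1}\dot xe^1-\eta\dot ue^3}{2h},\nonumber\\
\omega_{23}&=-\eta\,\omega_{14}=\frac{\dot xe^2+\eta\dot ue^4}{2h}, & \omega_{56}&=0,\nonumber\\
\omega_{k1}&=\frac{\dot u}{2r_k^2}e^k+f_ke^2, & \omega_{k2}&=-f_ke^1,\nonumber\\
\omega_{k3}&=\frac{\dot x}{2y_k^2}e^k-\tilde f_ke^4, & \omega_{k4}&=\tilde f_ke^3,
\label{omega}
\end{align}
where $(f_5,\tilde f_5)=(\alpha,\tilde\alpha)\chi_5/h$ and $(f_6,\tilde f_6)=(\tilde\alpha,\alpha)\chi_6/h$. The remaining forms $\omega_{12}$ and $\omega_{34}$ do not appear in
\begin{align}
\nabla^TY_5={}&\df\alpha\otimes e^{125}-\df\tilde\alpha\otimes e^{345}+(\alpha\omega_{13}+\tilde\alpha\omega_{24})\otimes e^{235}-(\tilde\alpha\omega_{13}+\alpha\omega_{24})\otimes e^{145}\nonumber\\
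&+(\alpha\omega_{14}-\tilde\alpha\omega_{23})\otimes e^{245}+(\tilde\alpha\omega_{14}-\alpha\omega_{23})\otimes e^{135}\nonumber\\
&+\alpha\,(\omega_{61}\otimes e^{256}-\omega_{62}\otimes e^{156}-\omega_{53}\otimes e^{123}-\omega_{54}\otimes e^{124})\nonumber\\
&+\tilde\alpha\,(\omega_{64}\otimes e^{356}-\omega_{63}\otimes e^{456}+\omega_{51}\otimes e^{134}+\omega_{52}\otimes e^{234}).
\end{align}
Now substitute \eqref{omega}, and use $r_k^2+y_k^2=h$ in the forms
\begin{equation}
\alpha+\frac{\tilde\alpha}{\eta}=\frac{\alpha h}{y_5^2},\qquad\alpha+\tilde\alpha\eta=\frac{\alpha h}{r_6^2},\qquad\tilde\alpha+\frac\alpha\eta=\frac{\tilde\alpha h}{y_6^2},\qquad\tilde\alpha+\alpha\eta=\frac{\tilde\alpha h}{r_5^2}.
\end{equation}
The result agrees term by term with \eqref{CKYT}, where
\begin{align}
\Phi&=\frac{\alpha\dot x}{2y_5^2}e^{1235}-\frac{\tilde\alpha\dot u}{2r_5^2}e^{1345}-\frac{\alpha\tilde\alpha\chi_5}{h}e^{1234},\nonumber\\
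\Psi&=\frac{\alpha\dot u}{2r_6^2}e^{25}-\frac{\tilde\alpha\dot x}{2y_6^2}e^{45}+\frac{\alpha\tilde\alpha\chi_6}{h}e^{56}.
\label{Psi}
\end{align}
This completes the proof.

\subsection{Change of conformal frame}

The 2-forms $\Psi$ of $Y_5$ and $Y_6$ are linearly independent, so no non-zero $Y[w]$ is KYT in string frame. However, $\Psi$ can be removed in two steps. Adding $2\chi_6Y_6/h$ to the torsion sets $f_6=\tilde f_6=0$ and changes nothing else in \eqref{omega}, which removes the last term of \eqref{Psi}. Next, multiplying the metric and the 3-form $T$ by $\Omega^2$, and $Y$ by $\Omega^4$, preserves \eqref{CKYT}, with the new $\Psi$ proportional to $\Psi+\iota_{\nabla\log\Omega}Y$. For $\Omega^{-2}=|r_6^2y_6^2|$ this cancels the other two terms. Therefore $\Omega^4Y_5$ is a KYT 3-form for
\begin{equation}
\df\tilde s^2=\Omega^2\df s_6^2,\qquad\tilde T=\Omega^2\Big(\frac{2\chi_6}{h}Y_6-H_6\Big),\qquad\Omega^{-2}=|(u+\lambda_6)(x-\lambda_6)|,
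\end{equation}
wherever $\Omega$ is finite. This metric and torsion are real, as is $Y_5$ up to a constant phase. We do not claim that $\tilde T$ is closed.

\subsection{5-dimensional Killing tensors}

By \eqref{inverse}, $h\,g_6^{-1}$ is the sum of a part that depends only on $u$ and the part
\begin{equation}
G=4\det Q\,\pd_x^2+V[v_Q]^2/S+\sum_kV[w_k]^2/y_k^2,
\end{equation}
which depends only on $x$. Hence $K=G-x\,g_6^{-1}$ is a KS tensor. From \eqref{Y56} and $\alpha^2-\tilde\alpha^2=hL$,
\begin{equation}
\tfrac12(Y_5)^{acd}(Y_5)^b{}_{cd}\,\pd_a\pd_b=-LK+V[w_5]^2-V[w_6]^2+(\alpha^2-Lx)\,g_6^{-1}.
\end{equation}
The $V[w_k]$ are Killing vectors, so $Y_5$ is a square root of $K$ up to reducible and pure trace terms. Dropping $\pd_z$ turns $G$ into
\begin{equation}
(1-x)\pd_\theta^2-\frac{(1-a^2)(1-b^2)}{1-x}\pd_t^2+\frac{1-a^2}{\sin^2\theta}\pd_{\phi_1}^2+\frac{1-b^2}{\cos^2\theta}\pd_{\phi_2}^2,
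\end{equation}
and $K$ into the 5-dimensional KS tensor of \cite{Chow}.

Contracting with the Kaluza--Klein vector instead gives
\begin{equation}
\iota_{\pd_z}Y[n]=\frac{h}{2h_1}(\df u\wedge Q_n+\df x\wedge P_n).
\end{equation}
Up to normalization, the bracket and its images under \eqref{flip} are the four closed 2-forms in equation (3) of \cite{Zhou}. Each of those 2-forms is thus the reduction of a self-dual or anti-self-dual CKYT 3-form.

\subsection{Special parameters}

The CKYT forms also exist for non-generic parameters, including $g=0$. Restore $g$ by
\begin{equation}
(a,b,r,t,z,m)\to(ga,gb,gr,gt,gz,g^2m),
\label{scale}
\end{equation}
dividing $\df s_6^2$ and $H_6$ by $g^2$. In the coordinates $(r^2,\sin^2\theta,\phi,z)$, the fields depend smoothly on all parameters. In particular, the poles of \eqref{Wusol} at $s_I^2=s_J^2$ cancel, because $\kappa_I=\pm\kappa_J$ there.

In these coordinates, the components of $h_1Y[n]/h$ are polynomials of degree at most two. Approach any given parameters through generic ones, and normalize the list of polynomial coefficients to unit length. A subsequence converges to a non-zero limit, which again satisfies \eqref{CKYT} and the duality condition. The same holds for $Y[\bar n]$. The two limits are independent, since they have opposite duality.

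\section{Dirac equation with torsion}

Let $\Gamma(\cdot)$ denote Clifford multiplication in 5-dimensional Einstein frame, for example $\Gamma(F)=\frac12F_{ab}\Gamma^{ab}$. Of the two irreducible representations, take the one with $\Gamma(\star F)=\im\Gamma(F)$ for 2-forms. Our second result is that, for generic black hole parameters,
\begin{equation}
\bigg[\Gamma^a\Big(\nabla_a-\im\sum_Iq_IA_{Ia}\Big)+\sum_I\epsilon_I\Big(\frac\im8X_I^{-1}F_{Iab}\Gamma^{ab}-q_IX_I\Big)\bigg]\psi=0
\label{Dirac}
\end{equation}
separates for all charges $q_I$ and all signs with $\epsilon_1\epsilon_2\epsilon_3=1$. If $\delta_1=\delta_2$ and $\epsilon_1=-\epsilon_2$, then two of the Pauli terms cancel, and the third is the torsion term of \cite{WuDirac,KKY,Chow}. By \eqref{flip}, combined with $q_I\to\epsilon_Iq_I$, it is enough to prove the result for $\epsilon_I=1$.

\subsection{Lift to 6 dimensions}

Consider a mode proportional to $\mathrm e^{\im p\cdot\phi}$, with $p$ constant. On 6-dimensional spinors that depend only on $u$ and $x$, define
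\begin{equation}
\mathcal D=\gamma^a(\nabla_a+\im Z_a)+\tfrac14\gamma(H_6),\qquad Z=p\cdot\df\phi+\sum_Iq_I\Big(\frac{h_2}{h_I}(\df z+A_2)-A_I\Big).
\end{equation}
This is the modified Dirac operator of \cite{HKWY} for $T=-H_6$, coupled to $Z$. In any orthonormal frame,
\begin{equation}
\mathcal D=\gamma^a(e_a+\tfrac12\mathrm{div}\,e_a+\im Z_a)+\tfrac14\gamma(\Theta),\qquad\Theta=\sum_ae^a\wedge\df e^a+H_6 .
\label{D}
\end{equation}
We first show that \eqref{Dirac} is equivalent to $\mathcal D\psi_6=0$ for spinors with $\gamma^{123456}\psi_6=\im\psi_6$ in the frame \eqref{frame}.

By conformal covariance, we may multiply both $\df s_6^2$ and $H_6$ by $X_3$. The metric becomes $\df s_{\rm E}^2+(e^z)^2$, with $e^z=X_2^{-1}(\df z+A_2)$. The terms of $\Theta$ that do not come from $\df s_{\rm E}^2$ are then
\begin{equation}
e^z\wedge\df e^z+X_3H_6=\sum_IX_I^{-1}F_I\wedge e^z+X_3\,\Xi,\qquad\Xi=H-\frac{h}{h_1}F_3\wedge(\df z+A_2).
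\end{equation}
The 3-form $\Xi=X_3^{-2}(\star F_3-F_3\wedge e^z)$ has definite duality, so it annihilates the spinors of one chirality. On these spinors, $\Gamma^a=\im\gamma^z\gamma^a$ obey $\Gamma(\star F)=\im\Gamma(F)$. Multiplying the equation by $\im\gamma^z$, and rescaling the spinor to remove the gradient of $X_2$ from $\mathrm{div}\,e_a$, gives \eqref{Dirac}.

To identify the chirality, note that
\begin{equation}
(\df z+A_2)(V[v])=v\cdot Q(\ell-\kappa_2/h_2),\qquad(\df z+A_2)(U[v])=-v\cdot P(\ell-\kappa_2/h_2).
\label{dz}
\end{equation}
Together with \eqref{id2} and \eqref{H}, this gives, for $w\in W$,
\begin{equation}
\Xi(\pd_u,V[v_Q],V[w])=-\frac{\nu_3S}{h_1h_2}\,\bar n\cdot Qw,\qquad\Xi(\pd_x,U[v_P],U[w])=-\frac{\nu_3R}{h_1h_2}\,\bar n\cdot Pw .
\end{equation}
Since $\bar n\propto-\im w_5+w_6$, the form $\Xi$ contains a non-zero multiple of $\im e^{145}+e^{236}$. As $\gamma^{236}=-\gamma^{145}\gamma^{123456}$, it annihilates the spinors with $\gamma^{123456}=\im$, as claimed.

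\subsection{Separation of variables}

Return to string frame and the frame \eqref{frame}. From \eqref{c},
\begin{equation}
\Theta=h^{-1}\big(\eta\dot u\,e^{234}+\eta^{-1}\dot x\,e^{124}+2\chi_5Y_5+2\chi_6Y_6\big).
\end{equation}
Let $J=\gamma^{1234}$, so that $J^2=1$, and define $\vartheta$ by $\mathrm e^{\vartheta J}=(\alpha+\tilde\alpha J)/\sqrt{hL}$. Then $\df\vartheta=(\eta\,\df u+\eta^{-1}\df x)/(2h)$, and
\begin{equation}
\tfrac14\gamma(\Theta)=\tfrac12\gamma(\df\vartheta)J+\tfrac12\sqrt{L/h}\;\mathrm e^{\vartheta J}(\chi_5\gamma^{125}-\chi_6\gamma^{346}).
\end{equation}
The volume density in the coordinates $(u,x,\phi,z)$ is a constant times $h^2/h_1$. Hence the substitution
\begin{equation}
\psi_6=\mathcal N\mathrm e^{-\vartheta J/2}\hat\psi,\qquad\mathcal N=h_1^{1/2}h^{-3/4}(\det P\det Q)^{-1/4},
\label{sub}
\end{equation}
removes both the divergence terms and the $\df\vartheta$ term from \eqref{D}. The matrix factor is the analogue of the one used for equal charges \cite{WuDirac}.

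Multiply $\mathcal D\psi_6=0$ on the left by $\sqrt h\,\mathcal N^{-1}\mathrm e^{-\vartheta J/2}$. The two exponentials cancel around $\gamma^1,\ldots,\gamma^4$, which anticommute with $J$, and combine into $\mathrm e^{-\vartheta J}$ in the other terms. Acting on $\hat\psi$, we have $J\gamma^5=-\im\gamma^6$, $J\gamma^6=\im\gamma^5$ and $\gamma^{346}=-\im\gamma^{125}$. The equation becomes
\begin{align}
\Big[\,&2\sqrt{\det P}\,\gamma^1\pd_u+\im\gamma^2Z(U[v_P])/\sqrt R+\im\gamma^5Z(U[w_P])\nonumber\\
{}+{}&2\sqrt{\det Q}\,\gamma^3\pd_x+\im\gamma^4Z(V[v_Q])/\sqrt S+\im\gamma^6Z(V[w_Q])+\tfrac12\sqrt L\,(\chi_5+\im\chi_6)\gamma^{125}\Big]\hat\psi=0,
\label{reduced}
\end{align}
where
\begin{equation}
w_P=\frac{r_6^2w_5-\im r_5^2w_6}{r_5r_6\sqrt L},\qquad w_Q=\frac{\im y_6^2w_5+y_5^2w_6}{y_5y_6\sqrt L}.
\end{equation}

It remains to evaluate $Z$. By \eqref{dz},
\begin{align}
Z(V[v])&=v\cdot p+\sum_I\frac{q_I}{h_I}\,v\cdot Q(\kappa_I-\kappa_2+h_2\ell),\nonumber\\
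Z(U[v])&=v\cdot\Big(p+\sum_Iq_I\kappa_I\Big)-\sum_I\frac{q_I}{h_I}\,v\cdot P(\kappa_I-\kappa_2+h_2\ell).
\end{align}
By \eqref{id2}, $\kappa_I-\kappa_2+h_2\ell$ is $h_I\ell$ plus a multiple of $n$. That multiple does not contribute to \eqref{reduced}, because $v_Q$ and $w_Q$ are orthogonal to $Qn$, and $v_P$ and $w_P$ are orthogonal to $Pn$. All the $h_I$ therefore cancel, and $Z$ enters only through
\begin{equation}
\pi_P(u)=p+\sum_Iq_I(\kappa_I-P\ell),\qquad\pi_Q(x)=p+\sum_Iq_I\,Q\ell .
\end{equation}

In terms of Pauli matrices, take $(\gamma^1,\gamma^2,\gamma^5)=\vec\sigma\otimes1\otimes\sigma_1$ and $(\gamma^3,\gamma^4,\gamma^6)=1\otimes\vec\sigma\otimes\sigma_2$. The spinor $\hat\psi=\psi_P(u)\otimes\psi_Q(x)\otimes\binom01$ has the required chirality. It solves \eqref{reduced} if, for some constant $\Lambda$,
\begin{align}
\bigg[2\sqrt{\det P}\,\sigma_1\frac{\df}{\df u}+\im\sigma_2\frac{v_P\cdot\pi_P}{\sqrt R}+\im\sigma_3\,w_P\cdot\pi_P-\frac{\im\sqrt L}2\Big(\frac{\mu'_5}{r_5^2}+\frac{\im\mu'_6}{r_6^2}\Big)\bigg]\psi_P&=\im\Lambda\psi_P,\nonumber\\
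\bigg[2\sqrt{\det Q}\,\sigma_1\frac{\df}{\df x}+\im\sigma_2\frac{v_Q\cdot\pi_Q}{\sqrt S}+\im\sigma_3\,w_Q\cdot\pi_Q-\frac{\sqrt L}2\Big(\frac{\mu_5}{y_5^2}+\frac{\im\mu_6}{y_6^2}\Big)\bigg]\psi_Q&=\Lambda\psi_Q .
\label{ODE}
\end{align}
This completes the separation. The two operators in \eqref{ODE} act on different variables and different tensor factors, so each is a first-order operator that maps solutions of \eqref{reduced} to solutions. The angular equation depends on the charges of the spinor only through their sum.

\subsection{Special parameters}

On spinors of either chirality $J=\mp\im\gamma^{56}$, so the exponentials above amount to a rotation of the frame in the 56-plane. Multiplied by $\sqrt h$, the rotated frame consists of a radial triad that depends only on $r$ and an angular triad that depends only on $\theta$. The angular triad contains $\sqrt{1-x}\,\pd_\theta$ and two vectors $V[v]$, where $v$ runs over a $Q$-orthonormal basis of the plane $v\cdot Qn=0$. Rotating each triad by a function of its own coordinate preserves the separated form of \eqref{reduced}, so any such basis may be used.

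Suppose that the parameters approach a limit in which the angular triad can be chosen to converge smoothly. The metric converges, so locally the radial triad can be chosen to converge too. The operator then converges, and its limit is still a sum of a radial and an angular operator. In particular, separation holds in any limit where $\ell$ and $n$ converge and $N\neq0$.

It also holds for $g\to0$ with distinct $s_I^2$. Under \eqref{scale}, with $q_I\to q_I/g$, the form $v\cdot Qv$ tends to $-v_0^2+v_1^2\sin^2\theta+v_2^2\cos^2\theta$. By \eqref{kappa} and the last paragraph of the Appendix, $\ell$ and $n/n_0$ are analytic in $g$, with components of orders $(1,g,g)$. We can therefore choose the basis analytically in $g$, with $v_0$ and $v\cdot Q\ell$ of order $g$. These orders compensate the factors of $1/g$ in $\pd_t$ and $\pd_z$, so $V[v]$ converges. Hence \eqref{Dirac} also separates on the Cveti\v{c}--Youm solution with three unequal charges.

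\section{Discussion}

The Killing--Yano structure of the lifted Cveti\v{c}--Youm solution survives gauging, with no restriction on the charges. Gauging does weaken it in one respect. For $g=0$, a self-dual and an anti-self-dual CKYT 3-form add up to a KYT 3-form in string frame \cite{Chow}. For the generic Wu solution, the forms \eqref{Y} do so only after a change of conformal frame and torsion. A Weyl spinor in 6 dimensions is insensitive to this difference, and all four equations \eqref{Dirac} separate. We have not classified the solutions of \eqref{CKYT}, so string frame KYT forms outside our families are not excluded.

Scalar-dependent masses and Pauli terms like those in \eqref{Dirac} occur for the spin-$\frac12$ fields of maximal gauged supergravity \cite{DGR}. A detailed matching, which we have not carried out, would allow \eqref{ODE} to be applied to fermionic correlators of $\mathcal N=4$ super-Yang--Mills theory with all five chemical potentials turned on. It also remains open whether the type IIB lift on $S^5$ has antisymmetric Killing tensors of its own.

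\appendix

\section{Identities for the charge vectors}

For $A=0,1,2,3$, define $t_0=0$, $t_I=-1/s_I^2$, $f_{0i}=-a_i$ and $f_{Ii}=c_{Ii}/s_I$, so that $f_{Ai}^2=a_i^2-t_A$. Let $g_{Ai}=f_{Aj}f_{Ak}$. The product $C_A=f_{Ai}g_{Ai}$ is independent of $i$. Suppressing the index $i$ on $f_A$ and $g_A$, \eqref{kappa} becomes $\kappa_I=-2ms_1^2s_2^2s_3^2\,k_I$, with
\begin{equation}
k_{Ii}=f_0f_Ig_Jg_K+f_Jf_Kg_0g_I .
\end{equation}
For a polynomial $E$ of degree at most two, write $E_i=E(a_i^2)$. Lagrange interpolation gives
\begin{equation}
\sum_i\frac{E_i\,(a_j^2-t)(a_k^2-t)}{\varpi_i}=E(t),
\label{Lag}
\end{equation}
so $\sum_iE_i/\varpi_i$ is the coefficient of $t^2$ in $E$.

We first prove \eqref{orth}. Multiplying out,
\begin{equation}
k_{1i}k_{2i}=C_1C_2(f_0^2g_3^2+f_3^2g_0^2)+C_0C_3(f_1^2g_2^2+f_2^2g_1^2).
\end{equation}
By \eqref{Lag}, $\sum_if_A^2g_B^2/\varpi_i=t_B-t_A$, which is antisymmetric, so $k_1\cdot k_2=0$. Next let $E=(t-t_0)(t-t_1)$ and $\tilde E=(t-t_2)(t-t_3)$, whose difference $D=\tilde E-E$ is linear. Then
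\begin{equation}
k_{1i}^2=E_i\tilde E_j\tilde E_k+\tilde E_iE_jE_k+2C_0C_1C_2C_3=E_iD_jD_k+(\text{terms independent of }i).
\end{equation}
Evaluating \eqref{Lag} at the root of $D$, or using continuity if $D$ is constant,
\begin{equation}
k_1\cdot k_1=D(t_0)D(t_1)=\tilde E(t_0)\tilde E(t_1)=\frac{(s_1^2-s_2^2)(s_1^2-s_3^2)}{s_1^4s_2^4s_3^4}.
\end{equation}
Permuting the charges gives \eqref{orth}.

We now show that $N\leq0$. Up to a common factor, $1/\nu_I$ equals $(t_I-t_0)(t_K-t_J)$ for cyclic $(I,J,K)$. By Laplace expansion, $n_i$ is therefore a real constant $c$ times the $4\times4$ determinant with rows $(f_A,t_Af_A,g_A,t_Ag_A)$. Consider also the $5\times5$ determinant with rows $(1,t_A,t_A^2,C_A,t_AC_A)$ and $(1,t,t^2,C,tC)$. It has the form $B(t)+(l_1t+l_0)C$, with $B$ quadratic. Column operations at $(t,C)=(a_i^2,0)$ give $cB(a_i^2)=\pm n_i\prod_Af_A$. The determinant vanishes at $(t,C)=(t_A,C_A)$, and $C_A^2=\prod_i(a_i^2-t_A)$, so
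\begin{equation}
B(t)^2-(l_1t+l_0)^2\prod_i(a_i^2-t)=(l_1^2t+c')\prod_A(t-t_A)
\end{equation}
for some constant $c'$. Setting $t=a_i^2$ gives $n_i^2=c^2(l_1^2a_i^2+c')$, and hence
\begin{equation}
N=-\sum_i\frac{a_i^2n_i^2}{\varpi_i}=-c^2l_1^2=-\frac{n_0^2-n_1^2}{1-a^2}.
\end{equation}

The last expression is analytic in $a$ and $b$. At $a=b=0$, we have $n_1=0$ and $n_0=2m\sum_Is_Ic_{I0}/\nu_I$. This sum vanishes only if the three points $(s_I^2,s_Ic_{I0})$ are collinear, which is impossible for distinct points on a hyperbola. So $N$ is not identically zero for any choice of the signs \eqref{flip}, and generic parameters form an open dense set.

\end{document}
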